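\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cS{{\mathcal S}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\one{{\mathbf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\cref[1]{Corollary~\ref{cor:#1}}
\newcommand\clref[1]{Claim~\ref{clm:#1}}
\newcommand\cjref[1]{Conjecture~\ref{conj:#1}}

\title{Families that remain $k$-Sperner after omitting almost half of their ground set}
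\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k,n-l)$ be the largest size of a family $\cF\subseteq 2^{[n]}$ none of whose traces on $(n-l)$-subsets of $[n]$ contains a chain of $k+1$ sets. Patk\'os conjectured that the $k-l$ middle levels are optimal when $l<k$ are fixed and $n$ is large, and proved this for $l=1$. We allow $k$ and $l$ to grow with $n$. If $n$ exceeds an absolute constant, $l\le n/2-n^{0.99}$ and $l<k\le n-l$, we prove that $f(n,k,n-l)$ is the larger of two numbers: the size of the $k-l$ middle levels and $\sum_{i<k}\binom ni$. We also find all extremal families. It follows that the conjecture holds from $n=(1+o(1))(k+l)$ on, which is asymptotically best possible. For large $k\ge 2l$ the exact threshold is $n=k+l+1$.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$. The family $\binom{[n]}{i}$ of all $i$-subsets of $[n]$ is the $i$th \textit{level} of $2^{[n]}$. We put $\binom{n}{\le j}=\sum_{i\le j}\binom ni$, and $\Sigma(n,d)$ stands for the sum of the $d$ largest binomial coefficients of order $n$.

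A family is \textit{$k$-Sperner} if it has no chain of $k+1$ sets. Extending Sperner's theorem \cite{S}, Erd\H os \cite{E} showed that a $d$-Sperner family in $2^{[n]}$ has at most $\Sigma(n,d)$ members, with equality only for a union of $d$ middle levels. There is one such union if $n-d$ is odd, and there are two if $n-d$ is even.

The \textit{trace} of $\cF$ on $X$ is $\{F\cap X:F\in\cF\}$. By the theorem of Sauer \cite{Sa}, Shelah \cite{Sh}, and Vapnik and Chervonenkis \cite{VC}, a family with more than $\binom{n}{\le k-1}$ members has trace $2^X$ on some $k$-set $X$. Patk\'os \cite{P1} connected the two topics. He called a family \textit{$m$-trace $k$-Sperner} if its trace on every $m$-set is $k$-Sperner, denoted the largest size of such a family in $2^{[n]}$ by $f(n,k,m)$, and showed that $f(n,k,k)=\binom{n}{\le k-1}$.

We consider $m=n-l$ with $1\le l<k$. As $f(n,k,n-l)=2^n$ for $k>n-l$, we may assume $k\le n-l$, and this forces $l<n/2$. There are two natural constructions. A \textit{band} is a union of $k-l$ middle levels. A \textit{ball} is one of the families $\binom{[n]}{\le k-1}$ and $\binom{[n]}{\ge n-k+1}$. In both constructions the traces on an $(n-l)$-set have at most $k$ different sizes, so bands and balls are $(n-l)$-trace $k$-Sperner.

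\begin{conjecture}[Patk\'os \cite{P2,P3}]\label{conj:P}
For all $1\le l<k$, the equality $f(n,k,n-l)=\Sigma(n,k-l)$ holds for every sufficiently large $n$.
\end{conjecture}

For fixed $k$ and $l$ the asymptotic form of the conjecture was proved in \cite{P2}, and Gerbner, Patk\'os and Vizer \cite{GPV} studied its analogue for other posets. The closest earlier result, and to our knowledge the only exact case in the literature, is the following.

\begin{theorem}[Patk\'os \cite{P3}]\label{thm:old}
If $k\ge2$ and $n$ is sufficiently large in terms of $k$, then $f(n,k,n-1)=\Sigma(n,k-1)$, and the extremal families are the bands.
\end{theorem}

In our main result neither $k$ nor $l$ is fixed.

\begin{theorem}\label{thm:main}
There is an absolute constant $N$ with the following property. Let $n\ge N$ and $1\le l<k\le n-l$, and suppose that $l\le n/2-n^{0.99}$ or $k-l\ge10\sqrt{n\ln n}$. Then
\[
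f(n,k,n-l)=\max\left\{\Sigma(n,k-l),\binom{n}{\le k-1}\right\},
\]
and every $(n-l)$-trace $k$-Sperner family of this size is a band or a ball.
\end{theorem}

Let $n_0(k,l)$ be the least integer such that the equality in \cjref{P} holds for all $n\ge n_0(k,l)$. When $n=k+l$, a ball omits only $l+1$ levels at one end of $2^{[n]}$, while a band also omits $l$ levels at the other end. Hence $n_0(k,l)\ge k+l+1$. This bound turns out to be nearly sharp, and often sharp.

\begin{corollary}\label{cor:threshold}
Let $n\ge N$ and $1\le l<k$. The largest $(n-l)$-trace $k$-Sperner families are exactly the bands if

{\rm (i)} $k+l\le n-2n^{0.99}$, or

{\rm (ii)} $k+l<n$ and $3l<n$.

\noindent
Consequently $n_0(k,l)=k+l+O((k+l)^{0.99})$ with an absolute implied constant, and $n_0(k,l)=k+l+1$ whenever $k\ge\max\{2l,N\}$.
\end{corollary}

In particular, \tref{old} holds for all $n\ge\max\{N,k+2\}$. The constant $3$ in (ii) cannot be lowered. Indeed, for $k=n-l-1$ the size of the band minus the size of a ball is $\binom n{l+1}-\binom n{\le l}$, which is negative if $l\ge(1/3+\varepsilon)n$ and $n$ is large.

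We expect the formula of \tref{main} to hold for all $l<k\le n-l$. Our proof does not cover small $n$, nor the range in which $l>n/2-n^{0.99}$ and $k-l<10\sqrt{n\ln n}$. We have not optimized the constants, and our $N$ is very large.

The proof uses random maximal chains in the manner of Lubell \cite{Lu}. The idea of balancing chains that meet the family too often against chains that meet it too rarely comes from \cite{P3}. Shadow counts related to the one in Case II of Section 3 appear in \cite{P2,GPV}. \lref{walk} adapts the increasing geodesics of Leader and Long \cite{LL}. We phrase it with walkers that exchange places, as in Friedgut's proof of a theorem of Graham and Kleitman \cite{GK}.

\medskip
\textbf{Notation.} Throughout, $n$ exceeds a suitable absolute constant, $\cF$ is an $(n-l)$-trace $k$-Sperner family, and
\[
d=k-l\ge1,\qquad e=n-k-l\ge0 .
\]
The family of complements of the members of $\cF$ is also $(n-l)$-trace $k$-Sperner. We abbreviate $A\cup\{x\}$ and $A\setminus\{x\}$ to $A+x$ and $A-x$. For a family $\cA$ let $\cA_i=\cA\cap\binom{[n]}i$, $\lambda_i(\cA)=|\cA_i|/\binom ni$ and $\lambda(\cA)=\sum_i\lambda_i(\cA)$. All random choices are uniform.

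Choose a random $l$-set $L\subset[n]$ and a random maximal chain $T_0\subset\dots\subset T_{n-l}$ of subsets of $[n]\setminus L$. We say that \textit{position} $j$ is \textit{occupied} if $F\setminus L=T_j$ for some $F\in\cF$, and \textit{empty} otherwise. In every outcome at most $k$ positions are occupied, so at least $e+1$ are empty. The union of $T_j$ with a random $(i-j)$-subset of $L$ is a random $i$-set, and therefore
\begin{equation}\label{eq:basic}
\PP(j\text{ is empty})\le1-\lambda_i(\cF)\qquad\text{for } j\le i\le j+l .
\end{equation}
Finally, if $n>3l$, then $\binom nl/\binom n{l+1}\le\frac{l+1}{2l+1}$ and $\binom n{i-1}/\binom ni\le\frac l{2l+2}$ for $1\le i\le l$. Summing a geometric series gives
\begin{equation}\label{eq:third}
\binom n{\le l}\le\frac{(l+1)(2l+2)}{(2l+1)(l+2)}\binom n{l+1}<\binom n{l+1}\qquad\text{for }n>3l .
\end{equation}

\section{Proof of \tref{main} when $k-l$ is large}

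In this section $d\ge10\sqrt{n\ln n}$. Put $m=\lfloor n/2\rfloor$ and $h=\lceil 2n\ln n/d\rceil$, so that $h\le3n\ln n/d\le 3d/100$. As $l\le(n-d)/2$, we have $l+h<m$ and $\binom n{i+1}/\binom ni\ge1+d/n$ for all $i<l+h$. Since $(1+d/n)^h\ge n$, it follows that
\begin{equation}\label{eq:growth}
\binom n{\le l}\le\frac{2n}d\binom nl,\qquad
\binom n{\le l}<\binom n{l+h},\qquad
\binom n{\le l-h}<\binom nl .
\end{equation}
Write $\mu_i=1-\lambda_i(\cF)$. Define $\psi(0)=0$ and $\psi(s)=\binom n{\le l+s-1}$ for $s\ge1$. The main step is to bound the number of small sets missing from $\cF$.

\begin{lemma}\label{lem:end}
Let $s$ be the number of empty positions $j<m-l$. Then
\[
\sum_{i<m}\binom ni\mu_i\ge\EE\psi(s).
\]
If equality holds, then in every outcome these empty positions are $0,\dots,s-1$, and $\mu_i=\PP(s>\max\{i-l,0\})$ for all $i<m$.
\end{lemma}

\begin{proof}
Let
\[
\Phi_0=\binom n{\le l}\one[0\text{ is empty}]+\sum_{1\le j<m-l}\binom n{l+j}\one[j\text{ is empty}].
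\]
Applying \eqref{eq:basic} with $j=\max\{i-l,0\}$ gives $\sum_{i<m}\binom ni\mu_i\ge\EE\Phi_0$. If $s=0$ or position $0$ is empty, then $\Phi_0\ge\psi(s)$, with equality only when the empty positions below $m-l$ are $0,\dots,s-1$. In the remaining outcomes the first empty position $j_0$ satisfies $1\le j_0<m-l$, and
\[
\Phi_0\ge\psi(s)-\binom n{\le l}+\binom n{l+j_0}.
\]
We will find a random variable $\Phi_1\ge0$ such that
\begin{equation}\label{eq:phi}
\sum_{i<m}\binom ni\mu_i\ge\EE(\Phi_0+\Phi_1),
\end{equation}
and such that in all the remaining outcomes
\begin{equation}\label{eq:pay}
\binom n{l+j_0}+\Phi_1>\binom n{\le l}.
\end{equation}
This implies the inequality of the lemma. In the case of equality it shows that the empty positions below $m-l$ always form an initial segment. Then $\Phi_0=\psi(s)$, and all the above applications of \eqref{eq:basic} are tight, as required.

If $l<n/3$, then $\Phi_1=0$ works by \eqref{eq:third}. So let $l\ge n/3$. Call a set \textit{large} if it has more than $l-h$ elements. Call position $j$ \textit{bare} if no large $F\in\cF$ satisfies $F\setminus L=T_j$. Empty positions are bare. For $1\le j\le h$, let $A_j$ be the event that $j$ is bare and $j-1$ is not.

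\begin{claim}\label{clm:gain}
For $1\le j\le h$ we have $\mu_{l+j}\ge\PP(j\text{ is empty})+\frac{2n}d\PP(A_j)$.
\end{claim}

\begin{proof}[Proof of Claim]
Write $T_j=T_{j-1}+y$, and condition on $T_{j-1}$ and $K=L+y$. Then $y$ is a random element of $K$. It is enough to show that
\[
\one[T_{j-1}\cup K\notin\cF]\ge\PP(j\text{ is empty}\mid T_{j-1},K)+\frac{2n}d\PP(A_j\mid T_{j-1},K).
\]
This is clear if the last probability is zero. Otherwise position $j$ is bare for some choice of $y$, so the left side is $1$. Moreover, some large $F\in\cF$ satisfies $F\setminus K=T_{j-1}$. This $F$ omits fewer than $2h$ elements of $K$, and position $j$ is not bare if $y\in F$. Hence the right side is at most
\[
\left(1+\frac{2n}d\right)\frac{2h}{l+1}\le\frac{3n}d\cdot\frac{18\ln n}d<1.\qedhere
\]
\end{proof}

For $l-h<i\le l$, a random $i$-subset of $L$ is large, so $\mu_i\ge\PP(0\text{ is bare})$. Together with \clref{gain} this proves \eqref{eq:phi} for
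\[
\Phi_1=\one[0\text{ is bare but not empty}]\sum_{l-h<i\le l}\binom ni+\frac{2n}d\sum_{j=1}^h\binom n{l+j}\one[A_j].
\]
It remains to check \eqref{eq:pay}. If $j_0\ge h$, it follows from the second inequality in \eqref{eq:growth}. If position $0$ is bare, it follows from the third. Otherwise $A_j$ occurs for some $j\le j_0<h$, and it follows from the first.
\end{proof}

We now prove the theorem. Let $s$ be as in \lref{end}, let $s'$ be the number of empty positions $j>n-m$, and let $s''$ be the number of other empty positions. Thus $s+s'+s''\ge e+1$. There are at most $l+2$ positions with $m-l\le j\le n-m$. By \eqref{eq:basic}, each of them is empty with probability at most $\max\{\mu_m,\mu_{n-m}\}$. So at least $\omega\EE s''$ sets of size $m$ or $n-m$ are missing from $\cF$, where $\omega=\binom nm/(l+2)$. Applying \lref{end} to $\cF$ and to the family of complements, we get
\begin{equation}\label{eq:total}
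2^n-|\cF|\ge\EE\big(\psi(s)+\psi(s')+\omega s''\big).
\end{equation}

Let $M=\max\{\Sigma(n,d),\binom n{\le k-1}\}$. We claim that in every outcome
\begin{equation}\label{eq:point}
\psi(s)+\psi(s')+\omega s''\ge2^n-M,
\end{equation}
and that equality requires $s''=0$ and $s+s'=e+1$. Suppose first that $s+s'=e+1$. Then $2^n-\psi(s)-\psi(s')$ is the size of a ball if $ss'=0$, and is the size of the $d$ levels $l+s,\dots,n-l-s'$ otherwise. So it is at most $M$. If $s+s'>e+1$, we use that $\psi$ is strictly increasing. If $s+s'\le e$, we repeatedly increase the smaller of $s,s'$ by one until their sum is $e+1$. This takes at most $s''$ steps. By Hoeffding's inequality, each step increases $\psi(s)+\psi(s')$ by at most
\[
\binom n{\le l+e/2}=\binom n{\le (n-d)/2}\le2^n\exp\left(-\frac{d^2}{2n}\right)\le2^nn^{-50}<\omega .
\]
This proves \eqref{eq:point} with its equality statement, and hence $|\cF|\le M$.

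Suppose that $|\cF|=M$. Then equality holds in \eqref{eq:point} for every outcome and in both applications of \lref{end}, and the levels $m$ and $n-m$ lie in $\cF$. If $(s,s')$ is constant, the formula for $\mu_i$ in \lref{end} and its complementary version show that $\cF$ is a ball or a band. So we only have to prove that $(s,s')$ is constant.

As $\PP(s\ge1)=\mu_0\in\{0,1\}$, either $s$ is always zero or it is never zero, and the same holds for $s'$. If one of them is always zero, we are done. Otherwise the levels $l+s,\dots,n-l-s'$ always form a band, and we are done unless there are two bands. In that case $e\ge2$ is even and $\{s,s'\}=\{e/2,e/2+1\}$. Put $S=T_{e/2}\cup L$ and $S'=T_{n-l-e/2}$. By the equality statement of \lref{end}, we have $S\notin\cF$ exactly when $s=e/2+1$, and $S'\notin\cF$ exactly when $s'=e/2+1$. So precisely one of $S,S'$ lies in $\cF$.

Take any $(l+e/2)$-set $S$ and elements $x\in S$, $y\notin S$. There is an outcome that produces this $S$ and has $x\in L$ and $y\notin S'$. Exchanging $x$ and $y$ replaces $S$ by $S-x+y$ and leaves $S'$ unchanged. Therefore $S\in\cF$ if and only if $S-x+y\in\cF$. Thus level $l+e/2$ is either contained in $\cF$ or disjoint from it, and $(s,s')$ is constant. \qed

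\section{Proof of \tref{main} when $k-l$ is small}

In this section $d<10\sqrt{n\ln n}$ and $l\le n/2-n^{0.99}$. We assume $|\cF|\ge\Sigma(n,d)$ and show that $\cF$ is a band, which proves the theorem in this range. Set
\[
\gamma=\tfrac14n^{-0.01},\qquad D=n^{0.05},\qquad J=\{i:|i-n/2|\le n^{0.51}\},
\]
and note that $l\le n/2-4\gamma n$.

For $\cZ\subseteq\binom Vz$ let $\rho(\cZ)=|\cZ|/\binom{|V|}z$. Let $\partial(\cZ)$ be the probability that $Z\in\cZ$ and $Z-x+y\notin\cZ$, where $Z\in\binom Vz$, $x\in Z$ and $y\in V\setminus Z$ are random. The following lemma produces long chains in traces.

\begin{lemma}\label{lem:walk}
Let $V\subseteq[n]$, $m\ge1$ and $\min\{z,|V|-z\}\ge m+2\gamma n$. Let $\cS\subseteq\cZ\subseteq\binom Vz$ satisfy $\partial(\cZ)<\gamma^2\rho(\cS)$, and fix an element $v(S)\in V\setminus S$ for every $S\in\cS$. Then there are $Z_0\in\cS$, distinct $x_1,\dots,x_m\in Z_0$ and distinct $y_1,\dots,y_m\in V\setminus(Z_0+v(Z_0))$ such that the sets $Z_j=Z_{j-1}-x_j+y_j$, $1\le j\le m$, all lie in $\cZ$.
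\end{lemma}

\begin{proof}
Put $M=m+\lfloor\gamma n\rfloor$. Choose at random a set $Z\in\binom Vz$, distinct $x_1,\dots,x_M\in Z$ and distinct $y_1,\dots,y_M\in V\setminus Z$. A walker starts at $Z$. At time $j$ it moves from its current set $A$ to $A-x_j+y_j$ if both sets lie in $\cZ$, and stays at $A$ otherwise. We say that it is \textit{blocked} if it stays and $A\in\cZ$.

Condition on the sequence of unordered pairs $\{x_j,y_j\}$. Then $Z$ is uniform among the $z$-sets that contain exactly one element of each pair. Each step acts as an involution on these sets, so the current set remains uniform among them. Therefore the walker is blocked at time $j$ with unconditional probability $\partial(\cZ)$. The expected number of blocked steps is thus at most $n\partial(\cZ)$.

With probability $\rho(\cS)(1-M/(|V|-z))\ge\gamma\rho(\cS)$ we have $Z\in\cS$ and $v(Z)\notin\{y_1,\dots,y_M\}$. Such a walker never leaves $\cZ$. If the conclusion fails, it makes fewer than $m$ moves, so it is blocked at least $M-m+1>\gamma n$ times. This gives $\partial(\cZ)\ge\gamma^2\rho(\cS)$, a contradiction.
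\end{proof}

Next we remove the members of $\cF$ that have few neighbours. Given a family $\cA$ and a set $G$, define
\[
N^+(G)=\bigcup_{A\in\cA,\,A\supseteq G}(A\setminus G),\qquad
N^-(G)=\bigcup_{A\in\cA,\,A\subseteq G}(G\setminus A).
\]
For $A\in\cA$, an element $x\in A$ is \textit{weak} for $A$ if $|N^+(A-x)|<D$, and an element $y\notin A$ is \textit{weak} for $A$ if $|N^-(A+y)|<D$. Start with $\cA=\cF_J:=\bigcup_{i\in J}\cF_i$. As long as some member of the current family has more than $n^{0.975}$ weak elements inside it, or more than $n^{0.975}$ weak elements outside it, delete one such member. Let $\cC$ be the final family and $\cB=\cF_J\setminus\cC$.

Let $b_0=\lfloor(n+d)/2\rfloor$ and $\theta=\binom n{b_0}$. The levels with indices in $I_0=[b_0-d+1,b_0]$ form a band. They have size at least $\theta$, and all other levels have size at most $\theta$. As $b_0\ge n/2$, we have $\binom n{b_0+j+1}/\binom n{b_0+j}\le1-(2j+1)/n$ for $0\le j<n-b_0$. Hence, for every integer $s\ge1$,
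\begin{equation}\label{eq:ratio}
\binom ni\le\theta\exp(-s^2/n)\qquad\text{if }i\ge b_0+s\text{ or }i\le n-b_0-s .
\end{equation}
Let $X$ be the number of members of $\cC$ on a random maximal chain of $2^{[n]}$, so that $\EE X=\lambda(\cC)$. We measure the failure of $\cF$ to be $d$-Sperner by
\[
\xi=\frac{|\cF\setminus\cF_J|}\theta,\qquad\beta=\lambda(\cB),\qquad\eta=\EE\max\{X-d,0\},\qquad\delta=\xi+\beta+\eta .
\]
If $\delta=0$, then $\cF=\cC$ is $d$-Sperner, and it is a band by Erd\H os's theorem. From now on we assume $\delta>0$ and look for a contradiction.

\begin{lemma}\label{lem:structure}
Let $s=\lceil n^{0.3}\rceil$. The following statements hold.

{\rm (a)} $\PP(X\ne d)\le2\delta$, and $\partial(\cC_i)\le4\delta$ for every $i\in J$.

{\rm (b)} The sum of $\lambda_i(\cC)$ over all $i$ with $i\ge b_0+s$ or $i\le n-b_0-s$ is at most $2n^{0.4}\delta$.

{\rm (c)} There is an interval $[a,b]\subseteq J$ of $d$ integers such that each of the $k$ positions in $[a-l,b]$ is empty with probability at most $n^4\delta$.
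\end{lemma}

\begin{proof}
Comparing the size of each level with $\theta$, we obtain
\[
0\le\frac{|\cF|-\Sigma(n,d)}\theta\le\xi+\lambda(\cF_J)-d-\sum_{i\in J\setminus I_0}\left(1-\frac1\theta\binom ni\right)\lambda_i(\cF).
\]
Here $\lambda(\cF_J)=\EE X+\beta\le d+\eta+\beta$. So the last sum, whose terms are nonnegative, is at most $\delta$. Now (b) follows from \eqref{eq:ratio}, as $1-\exp(-s^2/n)\ge n^{-0.4}/2$. We also get $d-\xi-\beta\le\EE X\le d+\eta$. Therefore $\PP(X>d)\le\eta\le\delta$ and
\[
\PP(X<d)\le\EE\max\{d-X,0\}=\eta+d-\EE X\le\delta .
\]

Exchange the $i$th and $(i+1)$st elements of the permutation that defines the random chain. This changes only the $i$-set of the chain, from $A$ to $A-x+y$, where $A,x,y$ are distributed as in the definition of $\partial$. If $A\in\cC$ and $A-x+y\notin\cC$, then $X\ne d$ for one of the two chains. This proves (a).

Part (c) is trivial if $\delta\ge n^{-4}$, so let $\delta<n^{-4}$. Take two independent random $i$-sets, and join them by a random shortest sequence of exchanges of one element. Given the length of this sequence, each exchange is distributed as in the definition of $\partial$. Thus
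\[
\lambda_i(\cC)(1-\lambda_i(\cC))\le n\partial(\cC_i)\le4n\delta,
\]
and each $\lambda_i(\cC)$ is within $8n\delta$ of $0$ or $1$. As $|\lambda(\cC)-d|\le\delta$, the set $I=\{i:\lambda_i(\cC)>1/2\}$ has exactly $d$ elements. By \eqref{eq:basic}, each position in $\bigcup_{i\in I}[i-l,i]$ is empty with probability at most $8n\delta$. So in some outcome all these positions are occupied, and there are at most $k=d+l$ of them. Since $l\ge1$, this forces $I$ to be an interval, and we take $[a,b]=I$.
\end{proof}

One of $\xi,\beta,\eta$ is at least $\delta/3$. We treat the three possibilities in turn.

\vskip 0.3truecm
\textsc{Case I}: $\xi\ge\delta/3$.

By \eqref{eq:ratio} we have $\binom ni\le n^{-10}\theta$ for $i\notin J$. Hence $\lambda_i(\cF)\ge n^8\delta$ for some $i\notin J$. Put $j=\min\{i,n-l\}$ if $i>n/2$, and $j=\max\{i-l,0\}$ otherwise. Then $j\notin[a-l,b]$, and by \eqref{eq:basic} position $j$ is occupied with probability at least $n^8\delta$. By \lref{structure}(c), the expected number of occupied positions is at least $k-kn^4\delta+n^8\delta>k$, a contradiction.

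\vskip 0.3truecm
\textsc{Case II}: $\beta\ge\delta/3$.

Let $\cB^+\subseteq\cB$ consist of the sets that had more than $n^{0.975}$ weak elements inside them when they were deleted. Taking complements if necessary, we may assume $\lambda(\cB^+)\ge\delta/6$. As $|J|\le3n^{0.51}$, there is a $g$ with $\lambda_{g+1}(\cB^+)\ge n^{-0.51}\delta/18$. Let $\cG$ be the family of the $g$-sets $A-x$, where $A\in\cB^+_{g+1}$ and $x\in A$ was weak for $A$ when $A$ was deleted.

Each $G\in\cG$ arises from fewer than $D$ pairs $(A,x)$. Indeed, when the first of these sets $A$ was deleted, all the corresponding elements $x$ belonged to $N^+(G)$. Therefore
\[
\lambda(\cG)\ge\frac{n^{0.975}}{2D}\lambda_{g+1}(\cB^+)\ge\frac{n^{0.415}\delta}{36}.
\]
We also have $|N^+(G)|<D$ with respect to $\cC$. So a random maximal chain through $G$ contains a member of $\cC$ strictly above $G$ with probability at most $D/(n-g)\le1/2$.

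By \lref{structure}(a) and (b), the following event has probability at least $\lambda(\cG)/2-2\delta-2n^{0.4}\delta\ge n^{0.41}\delta$: a random maximal chain contains a set $G\in\cG$ and exactly $d$ members of $\cC$, and these $d$ members are subsets of $G$ whose sizes lie strictly between $n-b_0-s$ and $b_0+s$. This range contains at most $d+2s-1$ integers, so there are at most $2s$ possible sizes for the smallest of the $d$ members. Hence, for some $i\in J$, the event occurs with smallest size $i$ with probability at least $n^{0.1}\delta$.

For a $(g-i)$-set $P$ let $V=[n]\setminus P$ and $\cZ_P=\cC\cap\binom Vi$. Let $\cS_P$ consist of those $S\in\cZ_P$ for which $S\cup P\in\cG$ and $\cC$ contains a chain $S=A_1\subsetneq\dots\subsetneq A_d\subseteq S\cup P$. For random $P$ we have
\[
\EE\rho(\cS_P)\ge n^{0.1}\delta,\qquad\EE\partial(\cZ_P)=\partial(\cC_i)\le4\delta .
\]
So some $P$ satisfies $\partial(\cZ_P)<\gamma^2\rho(\cS_P)$. For $S\in\cS_P$ choose $v(S)\in V\setminus S$ with $(S\cup P)+v(S)\in\cF$, which is possible by the definition of $\cG$. Both $i$ and $|V|-i=n-g$ are at least $n/2-n^{0.51}\ge l+2\gamma n$, so \lref{walk} applies with $m=l$.

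Put $L=\{y_1,\dots,y_l\}$ and $F=(Z_0\cup P)+v(Z_0)$. Then $L$ is disjoint from $F$, and
\[
Z_l\setminus L\subsetneq\dots\subsetneq Z_1\setminus L\subsetneq Z_0=A_1\subsetneq\dots\subsetneq A_d\subsetneq F
\]
is a chain of $l+d+1=k+1$ traces on $[n]\setminus L$, a contradiction.

\vskip 0.3truecm
\textsc{Case III}: $\eta\ge\delta/3$.

In this case $N^+$, $N^-$ and weak elements are taken with respect to $\cC$. Set
\[
t=\lceil n^{0.025}\rceil,\qquad r=\lceil n^{0.96}\rceil .
\]

Suppose first that $l\le2t$. As $\eta>0$, there is a chain $A_0\subsetneq\dots\subsetneq A_d=H_0$ in $\cC$. For $j=1,\dots,l$, choose an element $x_j\in A_0\setminus\{x_1,\dots,x_{j-1}\}\subseteq H_{j-1}$ that is not weak for $H_{j-1}$. Since $D>l$, we can then choose $H_j\in\cC$ that contains $H_{j-1}-x_j$ and an element outside $H_{j-1}\cup\{x_1,\dots,x_j\}$. This element is not among the later $x$'s either, as they lie in $H_{j-1}$. After omitting $x_1,\dots,x_l$, the sets $A_0,\dots,A_d,H_1,\dots,H_l$ form a chain of $k+1$ traces. So we may assume $l>2t$.

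We have $\PP(X>d)\ge\delta/(3n)$. Hence there are $i,i'\in J$ such that, with probability at least $\delta/(3n^3)$, we have $X>d$ and the smallest and largest members of $\cC$ on the chain have sizes $i$ and $i'$. As $i'-i\ge d$, either $i'>b$ or $i<a$. Taking complements if necessary, we may assume $i'>b$.

For $0\le u\le t$, a \textit{$u$-state} is an ordered partition $\sigma=(P,L,Z,Y,U,W)$ of $[n]$ with
\[
|P|=i'-i,\qquad |L|=2u,\qquad |U|=|W|=ur,\qquad |Z|=i-u-ur .
\]
Then $|Y|=n-i'-u-ur$, and both $|Z|$ and $|Y|$ are at least $n/2-2\gamma n\ge l+2\gamma n$. The state is \textit{good} if there are $C_{-u},\dots,C_{d+u}\in\cC$ such that
\begin{itemize}
\item the sets $C_j\setminus L$ form an increasing chain,
\item every difference $C_j\setminus C_{j-1}$ meets $P\cup U\cup W$, and
\item $C_0\setminus L=Z\cup U$ and $C_d\setminus L=Z\cup U\cup P$.
\end{itemize}
The second condition ensures that the chain stays strictly increasing if we also omit elements of $Z\cup Y$. Let $p_u$ be the probability that a random $u$-state is good. By the choice of $i$ and $i'$ we have $p_0\ge\delta/(3n^3)$. We will show that $p_u$ grows geometrically.

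For a random $u$-state $\sigma$ and random $x\in Z$, $y\in Y$, let
\[
\sigma^*=(P,L,Z-x+y,Y-y+x,U,W).
\]

\begin{claim}\label{clm:boundary}
$\PP(\sigma\text{ is good and }\sigma^*\text{ is not})\ge\gamma^2p_u$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $P,L,U,W$, and let $V$ be the set of the remaining elements. Let $\cZ$ be the family of those $Z\subset V$ that give a good state. It suffices to prove $\partial(\cZ)\ge\gamma^2\rho(\cZ)$. If this fails, we apply \lref{walk} with $\cS=\cZ$, $m=l-2u$ and an arbitrary function $v$. Put $L^*=L\cup\{x_1,\dots,x_m\}$, so that $|L^*|=l$.

Take the sets $C_{-u},\dots,C_0$ that belong to the state of $Z_0$, then the sets $C_0$ that belong to the states of $Z_1,\dots,Z_m$, and finally the sets $C_1,\dots,C_{d+u}$ that belong to the state of $Z_m$. Their traces on $[n]\setminus L^*$ are strictly increasing. The number of these traces is $(u+1)+m+(d+u)=k+1$, a contradiction.
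\end{proof}

\begin{claim}\label{clm:growth}
For $0\le u<t$ we have $p_{u+1}\ge(1+\gamma^2/2)p_u$.
\end{claim}

\begin{proof}[Proof of Claim]
In addition to $\sigma,x,y$, choose random $r$-sets $R\subseteq Z-x$ and $R'\subseteq Y-y$. Put $L'=L+x+y$ and
\[
\sigma'=\big(P,\ L',\ (Z-x)\setminus R,\ (Y-y)\setminus R',\ U\cup R,\ W\cup R'\big).
\]
By symmetry, $\sigma'$ is a random $(u+1)$-state. Fix a good $\sigma$ together with its sets $C_{-u},\dots,C_{d+u}$. These sets still satisfy the three conditions with respect to $\sigma'$. So $\sigma'$ is good if we can add one set at each end.

The top set $C=C_{d+u}$ contains $Z\cup U\cup P$. The element $x$ is weak for $C$ with probability at most $n^{0.975}/|Z|\le3n^{-0.025}$. If it is not weak, then $N^+(C-x)\setminus L'$ has at least $D-2t\ge D/2$ elements, all of them in $W\cup(Y-y)$. With probability at least $1-\exp(-rD/(2n))$, one of them lies in $W\cup R'$. A member of $\cC$ that contains this element and $C-x$ can serve as $C_{d+u+1}$.

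The bottom set $C=C_{-u}$ is contained in $Z\cup U\cup L$. The element $y$ is weak for it with probability at most $3n^{-0.025}$. If it is not weak, then $N^-(C+y)\setminus L'$ has at least $D/2$ elements, all of them in $U\cup(Z-x)$. With probability at least $1-\exp(-rD/(2n))$, one of them lies in $U\cup R$. A member of $\cC$ that omits this element and is contained in $C+y$ can serve as $C_{-u-1}$.

As $rD/n\ge n^{0.01}$, the total probability of failure is at most $7n^{-0.025}\le\gamma^2/4$. Thus
\[
\PP(\sigma\text{ is good and }\sigma'\text{ is not})\le\gamma^2p_u/4 .
\]
The tuple $(\sigma^*,y,x,R,R')$ has the same distribution as $(\sigma,x,y,R,R')$ and produces the same $\sigma'$. So this bound also holds with $\sigma^*$ in place of $\sigma$. By \clref{boundary},
\[
p_{u+1}\ge\PP(\sigma\text{ or }\sigma^*\text{ is good})-\gamma^2p_u/2\ge(1+\gamma^2/2)p_u .\qedhere
\]
\end{proof}

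Since $t\gamma^2\ge n^{0.005}/16$, \clref{growth} gives $p_t>n^5\delta$. Choose a random $t$-state, and extend its part $L$ to an $l$-set $L^*$ by adding $l-2t$ random elements of $Y$. Then choose a random maximal chain $T_0\subset\dots\subset T_{n-l}$ of subsets of $[n]\setminus L^*$ that passes through the $(i'-t)$-set $Z\cup U\cup P$. The distribution of $L^*$ and this chain is invariant under permutations of $[n]$, so it is the distribution used to define positions. By \lref{structure}(c), the probability that some position in $[a-l,b]$ is empty is at most $kn^4\delta<p_t$.

Hence in some outcome the state is good and all these positions are occupied. As $b<i'$, we obtain the chain
\[
T_{a-l}\subsetneq\dots\subsetneq T_{b-t}\subsetneq Z\cup U\cup P=C_d\setminus L^*\subsetneq\dots\subsetneq C_{d+t}\setminus L^*
\]
of $(k-t)+(t+1)=k+1$ traces on $[n]\setminus L^*$. This contradiction finishes Case III and the proof of \tref{main}. \qed

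\section{Proof of \cref{threshold}}

Both (i) and (ii) imply $l\le n/2-n^{0.99}$, so \tref{main} applies. It remains to see that balls are smaller than bands. For $d<10\sqrt{n\ln n}$ this follows from Section 3, so let $d\ge10\sqrt{n\ln n}$. Comparing a ball with the $d$ levels $l+1,\dots,k$, we get
\[
\Sigma(n,d)-\binom n{\le k-1}\ge\binom nk-\binom n{\le l}=\binom n{l+\min\{d,e\}}-\binom n{\le l}.
\]
In case (i) we have $\min\{d,e\}\ge h$, and the right side is positive by \eqref{eq:growth}. In case (ii) we have $\min\{d,e\}\ge1$, and it is positive by \eqref{eq:third}.

Part (i) gives $n_0(k,l)\le k+l+O((k+l)^{0.99})$. If $k\ge\max\{2l,N\}$, then every $n>k+l$ satisfies (ii). The lower bound $n_0(k,l)\ge k+l+1$ was noted in the introduction. \qed

\end{document}
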